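\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Markov and Lagrange spectra of $\mathbb{Q}(i)$]{Over $\mathbb{Q}(i)$, $M\neq L$ and the local dimension of $L$ is not monotone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ and $M$ be the Lagrange and Markov spectra of the Gaussian field. We prove that the part of $L$ in $(2.00207,\,2.002075)$ has positive Hausdorff dimension smaller than $0.21$, while the part below $2.0016$ has dimension larger than $0.26$. Thus, Moreira's question on the monotonicity of the local dimension has a negative answer over $\mathbb{Q}(i)$. The same interval meets $M\setminus L$ in a set of positive dimension, so that Freiman's theorem $M\neq L$ extends to complex numbers.
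\end{abstract}

\maketitle

\section{Introduction}

The classical Lagrange and Markov spectra $L_{\mathbb{Q}}\subset M_{\mathbb{Q}}$ record how well real numbers are approximated by fractions and how small the values of indefinite binary quadratic forms can be. They are discrete and equal below $3$, and they become fractal right after $3$. The book \cite{CF} is the standard reference.

Two problems have guided much of the work on the fractal part. The first is the comparison of the two sets. Freiman \cite{Fr} discovered in 1968 that they differ, and the difference is now known to have positive dimension \cite{MM}, not to be closed \cite{LMMV}, and to accumulate at $3$ \cite{ELMMV}. The second concerns the \emph{local dimension}
$$d_{loc}(t)=\lim_{r\to0}\dim\big(L_{\mathbb{Q}}\cap(t-r,t+r)\big),$$
where $\dim$ is Hausdorff dimension. Moreira \cite{Mo} asked whether $d_{loc}$ is non-decreasing on the set of accumulation points of $L_{\mathbb{Q}}$. This is true on certain intervals \cite{EJM} and open in general \cite{EMM}.

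Both problems make sense for the approximation of complex numbers by quotients of Gaussian integers, where far less is known. Ford \cite{Fo} and Perron \cite{Pe} found the minimum $\sqrt3$ of the corresponding spectra, and in 1975 A.~L.~Schmidt \cite{Sc} determined them below their first accumulation point $2$, where they coincide. Maucourant \cite{Mau} proved that they are closed. Beyond the first accumulation point, Kim and Sim \cite{KS} obtained positive dimension and gaps for an auxiliary real spectrum occurring in Schmidt's work. To our knowledge, neither of the two problems had been solved for $\mathbb{Q}(i)$.

In this article we solve both, by describing all periodic geodesics, with at most two exceptions, whose Markov values lie in a small interval above $2$. We first recall the definitions.

\subsection{Markov and Lagrange spectra of $\mathbb{Q}(i)$}

A \emph{cusp} is a point $p/q\in\mathbb{Q}(i)\cup\{\infty\}$, with $p,q\in\mathbb{Z}[i]$ coprime. The \emph{Markov value} of a pair $(\xi,\eta)$ of distinct complex numbers is
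$$m(\xi,\eta)=\sup_{p/q}\lambda_{p/q}(\xi,\eta),\qquad \lambda_{p/q}(\xi,\eta)=\frac{|\xi-\eta|}{|p-q\xi|\,|p-q\eta|}.$$
It equals $\sqrt{|\operatorname{disc}Q|}/\inf|Q|$ for the form $Q=(x-\xi y)(x-\eta y)$ on $\mathbb{Z}[i]^2\setminus\{0\}$. The \emph{Markov spectrum} $M$ is the set of finite Markov values, and the \emph{Lagrange spectrum} $L$ is the set of finite values of
$$\limsup_{p,q\in\mathbb{Z}[i],\ |q|\to\infty}\frac1{|q|\,|q\xi-p|},\qquad \xi\in\mathbb{C}\setminus\mathbb{Q}(i).$$
From now on, $d_{loc}$ refers to $L$.

Two pairs are \emph{equivalent} if they differ by $PGL_2(\mathbb{Z}[i])$, complex conjugation and exchange of the two points. Equivalences permute the numbers $\lambda_{p/q}$. A pair is \emph{quadratic} if its points are conjugate quadratic irrationals over $\mathbb{Q}(i)$; in this case the supremum defining $m$ is attained. We shall use the following theorem of Maucourant \cite{Mau} (see also \cite{PP}):
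\begin{equation}\label{e.Mau}
L\text{ is the closure of the set of Markov values of quadratic pairs.}
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}\label{t.main}
Let $J=(2.00207,\,2.002075)$. The spectra of $\mathbb{Q}(i)$ satisfy:
\begin{itemize}
\item $\dim(L\cap(2,\,2.0016))>0.26$;
\item $0<\dim(L\cap J)<0.21$;
\item $\dim((M\setminus L)\cap J)>0$.
\end{itemize}
In particular, $L$ has accumulation points $t<t'$ with $d_{loc}(t)>d_{loc}(t')$, and $M\neq L$.
\end{theorem}

\begin{remark}
The drop of dimension comes from the rotation $z\mapsto i+1/z$ of order three, which fixes the two points realising $\min L$. This has no real counterpart, and we make no claim about Moreira's question for $L_{\mathbb{Q}}$.
\end{remark}

\subsection{Organisation of the article}

We use the method of \emph{local uniqueness} and \emph{self-replication}. For the real spectra, it goes back to Freiman \cite{Fr} and Flahive \cite{Fl}, and it was developed by Matheus--Moreira \cite{MM} and Lima--Matheus--Moreira--Vieira \cite{LMMV}. There it isolates one periodic word. The new feature here is that it first isolates a full shift on two complex conjugate letters: each of them forces the next letter to be one of the two, without deciding which.

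Section \ref{s.prel} introduces a continued fraction adapted to the rotation above, and Section \ref{s.red} shows that it codes all quadratic pairs with Markov value slightly larger than $2$. In Section \ref{s.LU}, we isolate the full shift. In Sections \ref{s.going} and \ref{s.rep}, we find in this shift a word that replicates to the left but not to the right. Theorem \ref{t.main} is deduced in Section \ref{s.end}. The numerical inequalities below only involve elementary functions at finitely many points, and a calculator suffices to check them.

\section{Preliminaries}\label{s.prel}

Throughout the text,
$$\rho=2-\sqrt3,\quad \kappa=\sqrt2-1,\quad \tau=\tan\frac\pi{24},\quad \zeta=e^{i\pi/6},\quad \omega=e^{i\pi/3},$$
$$\delta=\rho^5/4=0.0003453045\dots,\qquad T=2.0021.$$
We write $D(c,r)$ for an open disc, $\DD[x,y]$ for the closed disc with real diameter $[x,y]$, and $O^*(r)$ for a complex number of modulus at most $r$. We identify $\mathbb{C}$ with $\mathbb{R}^2$.

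\subsection{Three coordinates}

Put
$$\mathsf b(z)=i\,\frac{z-e^{i\pi/4}}{z+e^{i\pi/4}},\qquad \mathsf v(z)=\frac\omega2\cdot\frac{z-\zeta}{z-\zeta^5},\qquad \mathsf w(z)=\frac1{\mathsf v(-z)}.$$
The cusps $\infty,0,1,-1$ have $\mathsf v$-coordinates $\omega/2$, $\bar\omega/2$, $\rho/2$, $1/(2\rho)$. The coordinates $b,v,w$ of a point are related by
\begin{equation}\label{e.coord}
\frac{b-\tau}{1+\tau b}=\frac{\sqrt3\,v}{1-v}=\frac{1-w}{\sqrt3},
\end{equation}
and we write $v=V(b)$, $w=W(b)$. We denote a pair $(\xi,\eta)$ by $\langle a,b\rangle$ or by $[u,v]$, where
$$a=\mathsf b(-\eta),\quad b=\mathsf b(\xi),\qquad u=V(a),\quad v=V(b).$$
The maps $-z$, $i/z$ and $1/\bar z$ show that $\langle a,b\rangle$ is equivalent to $\langle b,a\rangle$, $\langle -a,-b\rangle$ and $\langle\bar a,\bar b\rangle$. The first map exchanges the cusps $\pm1$, and the last exchanges $0$ and $\infty$.

Direct substitution gives
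\begin{equation}\label{e.general}
\lambda_{p/q}=\frac{K\,|1+ab|}{|b-c|\,|1+ac|},\qquad c=\mathsf b(p/q),\quad K=\frac2{|p+e^{i\pi/4}q|^2}.
\end{equation}
With $\alpha=\arctan a$ and $\beta=\arctan b$, it follows that
\begin{equation}\label{e.pinch}
\max(\lambda_0,\lambda_\infty)=2\,|\cos(\alpha-\beta)|\,e^{|\Im(\alpha+\beta)|}.
\end{equation}
Here $|\cos(x+iy)|^2=\cos^2x+\sinh^2y$, and \eqref{e.coord} gives
\begin{equation}\label{e.angle}
\beta=\tfrac\pi{24}+\sqrt3\,\big(v+v^2+O^*(3|v|^4)\big)\qquad\text{for }|v|\le0.03.
\end{equation}
In terms of $u$ and $v$, we have
\begin{align}
\lambda_\infty&=2\,|1+\psi(u)+\psi(v)|, &\psi(v)&=\frac{-i\sqrt3\,v}{1-2\bar\omega v},\label{e.psi}\\
\lambda_{-1}&=2\,|1+g(u/\rho^2)-g(v)|, &g(v)&=\frac{\sqrt3\,\rho\, v}{1-2\rho v},\label{e.g}
\end{align}
and
\begin{equation}\label{e.gV}
g(V(b))=\frac\kappa{\sqrt2}\Big(\frac b{1+\kappa b}-\frac\tau{1+\kappa\tau}\Big).
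\end{equation}

\subsection{A continued fraction and its Perron formula}

Consider the group $\mathcal S=\{\omega^j\rho^k: j\equiv k \bmod 2\}$. A \emph{letter} of \emph{length} $k\ge1$ is an element of $\mathcal S$ of modulus $\rho^k$. There is one real letter $(-\rho)^k$ of length $k$, and the other two are called \emph{twisted}. Put
$$G_s(v)=\frac s4\cdot\frac{1-4v}{1-v},\qquad F_s=V^{-1}G_sV.$$
Then $V(F_s(b))=\frac s4W(b)$ and $F_{-\rho}(b)=\kappa^2b$.

\begin{lemma}\label{l.shift}
For $s\in\mathcal S$, the pairs $[u,G_s(v)]$ and $[G_s(u),v]$ are equivalent.
\end{lemma}

\begin{proof}
In the coordinate $\mathsf v$, the elements $i+1/z$, $(z+1)/(z+1-i)$, $i-z$ and $-z$ of $PGL_2(\mathbb{Z}[i])$ act as $\omega^2v$, $\rho\bar\omega v$, $\omega^2/(4v)$ and $\iota(v)=(1-v)/(1-4v)$. The first two generate $\mathcal S$, so $v\mapsto s/(4v)$ belongs to $PGL_2(\mathbb{Z}[i])$. This map sends the points $G_s(v)$, $\iota(u)$ of the first pair to $\iota(v)$, $G_s(u)$. It remains to apply $\iota$.
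\end{proof}

If $s$ has length at least $5$, then $G_s$ maps the disc $|v|\le1.002\,\delta$ into itself with Lipschitz constant at most $3.01\,\delta$. So a word $(s_n)_{n\in\mathbb{Z}}$ in such letters defines equivalent pairs $[u_n,v_n]$, where
$$u_n=\lim_{k\to\infty}G_{s_n}G_{s_{n-1}}\cdots G_{s_{n-k}}(0),\qquad v_n=\lim_{k\to\infty}G_{s_{n+1}}\cdots G_{s_{n+k}}(0).$$
Their common Markov value is the Markov value of the word.

\begin{proposition}\label{p.Perron}
Consider a word in letters of length at least $5$. Every value $\lambda_{p/q}[u_0,v_0]\ge2$ is of the form $\lambda_c[u_n,v_n]$ with $n\in\mathbb{Z}$ and $c\in\{0,\infty,1,-1\}$.
\end{proposition}

\begin{proof}
Transport the cusp to all the pairs $[u_n,v_n]$ and $[v_n,u_n]$, and choose a pair $[u,v]$ for which $N=|p^2-ipq-q^2|=|p-q\zeta||p-q\zeta^5|$ is minimal. With $c=\mathsf v(p/q)$ and $w=1/\iota(u)=1+O^*(3.01\delta)$, we have
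$$\lambda_{p/q}=\frac{\sqrt3}N\cdot\frac{|1-vw|}{|1-v/c|\,|1-cw|}.$$
One of $|v/c|$ and $|cw|$ is at most $0.019$. The map $v\mapsto s/(4v)$ of the previous proof preserves $N$ and exchanges these two numbers, so we may assume $|v/c|\le0.019$. Then $\lambda_{p/q}\ge2$ yields $|1-c|\le0.884/N+0.002$.

Passing to $[v,u]$ multiplies $N$ by $|1-c|\,|4-1/c|/3$. If $N\ge\sqrt2$, then $|1-c|\le0.63$ and this factor is less than $0.72$, contradicting minimality. Hence $N=1$, and $p-q\zeta$ is a unit of $\mathbb{Z}[\zeta]$. The unit group is generated by $\zeta$ and $1-\zeta$, so $c\in\frac\omega2\mathcal S$. The only points of this set with $|1-c|\le0.886$ are $\omega^{\pm1}/2$ and $\rho^{\pm1}/2$.
\end{proof}

In particular, these words have finite Markov values. A periodic word gives the two fixed points of an element of $PGL_2(\mathbb{Z}[i])$, hence a quadratic pair.

\subsection{Prohibited discs}

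Let $c_0=\mathsf b(1+i/2)=0.16176\ldots+0.05719\ldots i$.

\begin{lemma}\label{l.discs}
Suppose that $m\langle a,b\rangle\le T$.
\begin{itemize}
\item[i)] If $|a|\le0.35$, then $b$ avoids $D(\kappa,0.26)$ and $D(c_0,0.055)$.
\item[ii)] If $|a|\le0.185$, then $b$ avoids $D(\kappa,0.276)$, $D(c_0,0.056)$, $D(i\kappa^2,0.165)$ and $D(\kappa^3,0.049)$.
\item[iii)] If $|V(a)|\le0.042$, then $W(b)$ avoids $D(1\pm i\sqrt3,1.6)$, $D(2\rho,0.45)$ and $D(2,0.56)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|a|\le r$, then \eqref{e.general} and $1+ab=1+ac+a(b-c)$ give
$$|b-c|\ge\Big(\frac TK+\frac r{1-r|c|}\Big)^{-1}.$$
The cusps $1$, $1+i/2$, $1+i$, $(4+3i)/5$ have $c=\kappa,c_0,i\kappa^2,\kappa^3$ and $2/K=2+\sqrt2$, $9+6\sqrt2$, $3+2\sqrt2$, $10+7\sqrt2$. This proves i) and ii).

With $u=V(a)$ and $w=W(b)$, we similarly have $\lambda=K|1-uw|/(|w-c||1-cu|)$, where $(c,K)$ is $(1\pm i\sqrt3,2\sqrt3)$ for the cusps $0,\infty$, it is $(2\rho,2\sqrt3\rho)$ for the cusp $1$, and it is $(2,2/\sqrt3)$ for the cusp $i$. The same inequality proves iii).
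\end{proof}

Put
$$\Omega=\DD[-0.185,0.185],\qquad R=[0.099,0.143]\times[-0.047,0.047].$$
Note that $W(\Omega)=\DD[0.9097\ldots,1.5621\ldots]$.

\begin{corollary}\label{c.discs}
Suppose that $m\langle a,b\rangle\le T$.
\begin{itemize}
\item[i)] If $|a|\le0.35$, $|\Re b|\le0.325$ and $|\Im b|\le0.105$, then $b\in\Omega$.
\item[ii)] If $a,b\in\Omega$, then $|b|\le0.03$ or $b\in\pm R$.
\item[iii)] If $|V(a)|\le0.042$ and $W(b)\in[0.25,2.05]\times[-1.7,1.7]$, then $b\in\Omega$.
\end{itemize}
\end{corollary}

\begin{proof}
In i) and ii), we may assume by symmetry that $b=(x,y)$ with $x,y\ge0$.

i) Suppose that $|b|>0.185$. If $y\le0.07$ or $x\ge0.18$, then $b\in D(\kappa,0.26)$. Otherwise $b\in[0.152,0.18]\times[0.07,0.105]\subset D(c_0,0.055)$.

ii) The point $b$ lies below the disc $D(i\kappa^2,0.165)$. So $x\le0.024$ implies $y\le0.009$ and $|b|\le0.03$. If $0.024\le x\le0.099$, then $b$ lies under the segment from $(0.024,0.009)$ to $(0.099,0.04)$, hence in $D(\kappa^3,0.049)$. If $y\ge0.047$, then $b$ lies in the quadrilateral with vertices $(0.108,0.047)$, $(0.18,0.047)$, $(0.18,0.107)$, $(0.151,0.107)$, hence in $D(c_0,0.056)$. If $y\le0.047$ and $x\ge0.143$, then $b\in D(\kappa,0.276)$.

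iii) Let $W(b)=(x,y)$. The first two discs force $|y|\le Y(x):=\sqrt3-\sqrt{2.56-(x-1)^2}$, and $Y$ is convex. The points $(x,\pm Y(x))$ lie in $D(2\rho,0.45)$ for $x=0.25$ and $0.96$, in $W(\Omega)$ for $x=0.96$ and $1.48$, and in $D(2,0.56)$ for $x=1.48$ and $2.05$. Thus $W(b)\in W(\Omega)$.
\end{proof}

\section{Reduced pairs}\label{s.red}

We say that $\langle a,b\rangle$ is \emph{reduced} if $a,b\in\Omega$. In this section, all pairs are quadratic and satisfy $2<m\le T$.

\subsection{Expansion of a reduced pair}

\begin{proposition}\label{p.expansion}
If $\langle a,b\rangle$ is reduced, then one of the following holds.
\begin{itemize}
\item $|b|\le0.03$, $b=\kappa^2b'$, and $\langle\kappa^2a,b'\rangle$ is an equivalent reduced pair.
\item $\pm b\in R$, $\pm b=F_s(b')$ for a unique letter $s$ of length at least $2$ and a unique $b'\in\Omega$, and $\langle F_s(\pm a),b'\rangle$ is an equivalent reduced pair with $F_s(\pm a)\in R$.
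\end{itemize}
\end{proposition}

\begin{proof}
We use Corollary \ref{c.discs} ii) and Lemma \ref{l.shift}. The first case is clear because $0.03<0.185\kappa^2$. In the second case, we may assume $b\in R$. Evaluation at the corners of $R$ gives $|V(b)|<\rho/8$. Also $V(b)\ne0$, since $m(\zeta,\zeta^5)=\sqrt3$.

The set $\{1/2\le|w|<1/(2\rho),\ -\pi/3<\arg w\le\pi/3\}$ is a fundamental domain for $\mathcal S$, and it contains $W(\Omega)$. Write $V(b)=\frac s4W(b')$ with $W(b')$ in this domain. Then $|s|\le\rho^2$, so that $|V|\le0.0281$ on $F_s(\Omega)$ and $F_s(\Omega)\subset\DD[0.08,0.184]$. Corollary \ref{c.discs} iii) gives $b'\in\Omega$, and then ii) gives $F_s(a)\in R$.
\end{proof}

We call $b$ \emph{central}, \emph{positive} or \emph{negative} according as $|b|\le0.03$, $b\in R$ or $b\in-R$. We call $b'$ the \emph{successor} of $b$. If $b$ is not central, its letter is $s$ and its length is that of $s$.

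\subsection{Reduction at a cusp realising the Markov value}

\begin{proposition}\label{p.reduction}
Every quadratic pair with $2<m\le T$ is equivalent to a reduced pair with $m=\lambda_\infty$ or $m=\lambda_{-1}$.
\end{proposition}

\begin{proof}
We use a covering by Cassini ovals, in the tradition of \cite{Pe}. We may assume that $m=\lambda_\infty$, and that $\xi=\mu+\nu$, $\eta=\mu-\nu$ with $0\le\Im\mu\le\Re\mu\le1/2$. Then $1<|\nu|\le1.00105$. Let $\theta=\arg\nu$, in degrees modulo $180$.

For a finite cusp $c=p/q$, the inequality $\lambda_c\le\lambda_\infty$ says that $z=c-\mu$ avoids the set $|z^2-\nu^2|<|q|^{-2}$. This set contains $z$ as soon as
\begin{equation}\label{e.arc}
2|z|^2\cos2(\theta-\arg z)\ge|z|^4+1.0043-|q|^{-4}.
\end{equation}
Its two components are convex, being images under the square root of a disc not containing $0$. So an arc of values of $\theta$ is excluded on a whole polygon of values of $\mu$ once it is excluded by the same component at the vertices. We use the vertices
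\begin{gather*}
\mathsf O=(0,0),\quad \mathsf A=(0.2,0),\quad \mathsf F=(0.4,0),\quad \mathsf E=(0.5,0),\\
\mathsf H=(0.1,0.1),\quad \mathsf C=(0.25,0.25),\quad \mathsf P=(0.35,0.35),\quad \mathsf D=(0.5,0.5),\\
\mathsf B=(0.26,0.09),\quad \mathsf G=(0.35,0.05),\quad \mathsf N=(0.39,0.33),\quad \mathsf K=(0.5,0.35).
\end{gather*}
Evaluating \eqref{e.arc} at these points gives the following excluded arcs. Here $|q|^2=2$ for the two non-integral cusps.
$$\begin{array}{c|l|l||c|l|l}
c&\mu&\theta&c&\mu&\theta\\\hline
1&\mathsf{OEKP}&[-29.9,\,4]&1+i&\mathsf{END}&[38,\,80.4]\\
1&\mathsf{OAH}&[-29.9,\,26]&i&\mathsf{OAC}&[73,\,119.9]\\
1&\mathsf{OED}&[-29.9,\,-8]&i&\mathsf{OED}&[97.4,\,119.9]\\
0&\mathsf{AEKPH}&[4,\,41]&1-i&\mathsf{AFGB}&[112,\,138.5]\\
(-1+i)/2&\mathsf{KDP}&[-14,\,4]&(-1+i)/2&\mathsf{AFGB}&[138,\,158]\\
(3+i)/2&\mathsf{KDP}&[-1,\,14]&1-i&\mathsf{FEG}&[102,\,141]\\
0&\mathsf{AEDH}&[8,\,41]&1&\mathsf{FEG}&[140.5,\,180]\\
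1+i&\mathsf{AEDH}&[38,\,62]&i&\mathsf{GED}&[98,\,139.5]\\
-i&\mathsf{OEC}&[61,\,88]&1&\mathsf{GED}&[139,\,172]\\
1+i&\mathsf{CED}&[38,\,72]&i&\mathsf{BGDC}&[98,\,137.4]\\
-i&\mathsf{CEN}&[66,\,81]&1&\mathsf{BGDC}&[137,\,172]\\
0&\mathsf{CND}&[8,\,81]&&&
\end{array}$$
Three cases remain:
\begin{itemize}
\item[I)] $\mu\in\mathsf{OAH}$ and $26<\theta<61$;
\item[II)] $\mu\in\mathsf{OABC}$ and $119.9<\theta<150.1$;
\item[III)] $\mu\in\mathsf{AEDC}$ and $80.4<\theta<97.4$.
\end{itemize}

In cases I) and II), evaluation at the vertices gives $|\xi|,|\eta|\le1.21$, and $\lambda_0\le\lambda_\infty$ gives $|\xi\eta|\ge1$. After multiplying by $-i$ in case II), the arguments of $\xi$ and $-\eta$ are within $36^\circ$ of $45^\circ$. Hence the real parts of $a$ and $b$ are bounded by $\tan18^\circ<0.325$, and their imaginary parts by
$$\frac{1.21-1.21^{-1}}{1.21+1.21^{-1}+2\cos36^\circ}<0.105.$$
By Corollary \ref{c.discs} i), the pair is reduced.

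In case III), we apply $\gamma(z)=-(z-i)/(z-1-i)$, which sends $\infty$ to $-1$. Since $\mathsf w(\gamma z)=\frac2\rho\cdot\frac{z-\omega}{z-\bar\omega}$, the new pair has
$$V(a)=\frac\rho2\cdot\frac{\eta-\bar\omega}{\eta-\omega},\qquad W(b)=\frac2\rho\Big(1-\frac{i\sqrt3}{\xi-\bar\omega}\Big).$$
Now $\nu\in[-0.129,0.167]\times[0.985,1.002]$. Evaluation at the vertices shows that $\eta\in D(\frac12-1.055i,\,0.6)$, so $|V(a)|\le0.042$. It also shows that $\xi-\bar\omega=X+iY$ satisfies $|X|\le0.43$, $Y\ge1.85$ and $Y+X^2/Y\le2.385$. So $W(b)$ lies in the rectangle of Corollary \ref{c.discs} iii), and $b\in\Omega$. Finally $a\in\DD[0.06,0.21]$, and Corollary \ref{c.discs} i), applied to $\langle b,a\rangle$, gives $a\in\Omega$.
\end{proof}

\section{Local uniqueness}\label{s.LU}

This section is devoted to the following statement.

\begin{theorem}\label{t.LU}
With the exception of at most two equivalence classes, every quadratic pair with $m\in J$ is equivalent to the pair of a periodic word in the letters $\rho^5\omega$ and $\rho^5\bar\omega$.
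\end{theorem}

Fix a class of quadratic pairs with $m\in J$, and let $\mathcal B$ be the set of coordinates of its reduced pairs. We say that $b$ is a \emph{partner} of $a$ if $\langle a,b\rangle$ is one of these pairs. By Proposition \ref{p.expansion}, the successor of a positive element is a partner of a positive element with the same letter. Thus, each restriction on partners proved below also applies to successors.

By Corollary \ref{c.discs} ii),
\begin{equation}\label{e.W}
W(\mathcal B)\subset[0.98,1.49]\times[-0.087,0.087].
\end{equation}
Put $h=\Re g$. By \eqref{e.g}, the inequality $\lambda_{-1}\le T$ implies
\begin{equation}\label{e.main}
h(u/\rho^2)\le h(v)+0.00105.
\end{equation}
We also have
\begin{equation}\label{e.hlow}
h(z)\ge\sqrt3\rho\,(\Re z-2\rho|z|^2)
\end{equation}
whenever the right-hand side is positive.

\subsection{Ruling out short letters with positive real part}

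\begin{lemma}\label{l.first}
Let $a\in\mathcal B$ be positive, with letter $s$ of length $k$, and let $b$ be a partner of $a$.
\begin{itemize}
\item[i)] The letter $s$ is none of $\rho^2$, $\rho^3\omega^{\pm1}$, $\rho^4$.
\item[ii)] If $k\ge3$, then $b$ is not negative. If $k\ge4$, then $b$ is positive.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e.gV}, $h(v)$ is at most $0.0033$, $-0.027$ or $-0.066$ when $b$ is positive, central or negative. Recall that $u=\frac s4W(a')$. For the letters in i), \eqref{e.W} and \eqref{e.hlow} give $h(u/\rho^2)\ge0.07$, $0.01$ and $0.007$, which contradicts \eqref{e.main}. Item ii) follows from \eqref{e.main}, because $|g(u/\rho^2)|\le0.05$ for $k\ge3$ and $|g(u/\rho^2)|\le0.013$ for $k\ge4$.
\end{proof}

\subsection{Ruling out the twisted letters of lengths $2$ and $4$}

\begin{lemma}\label{l.two}
A letter of length $2$ occurs in at most one class.
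\end{lemma}

\begin{proof}
Let $a$ be positive with letter $\rho^2\omega^{\pm2}$, and let $b$ be a partner. By \eqref{e.angle} and \eqref{e.W},
$$0.104\le\Re\alpha\le0.118,\qquad|\Im\alpha|\ge0.0242.$$
Lemma \ref{l.first} ii), applied to $\langle-b,-a\rangle$, shows that $b$ is not negative of length at least $3$. Three more cases contradict \eqref{e.pinch}.
\begin{itemize}
\item If $b$ is central, or positive of length at least $3$, then $|\Im\beta|\le0.009$ and $|\Re(\alpha-\beta)|\le0.15$. But $e^{0.0152}\cos0.15>T/2$.
\item If $b$ has length $2$ and $\Im a\Im b>0$, we use $e^{0.048}\cos0.236>T/2$.
\item If $b$ is positive of length $2$ and $\Im a\Im b<0$, we use
$$\cos^20.014+\sinh^20.0484>1.00214>T^2/4.$$
\end{itemize}
So $b$ is negative of length $2$ and $\Im a\Im b<0$. In other words, the sign and the letter of $a$ determine those of $b$. By induction, they determine the signs and letters of all iterated successors of $a$ and $b$. The maps $\pm F_s$ send $\Omega$ into its interior, so they are uniform contractions for the hyperbolic metric, and $a$ and $b$ are determined. The two choices of the initial letter give conjugate pairs.
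\end{proof}

From now on we assume that no letter of length $2$ occurs. Then
\begin{equation}\label{e.W2}
|W(b)-1|\le0.022\ \text{ for $b$ positive},\qquad|\Im W(b)|\le0.015\ \text{ for $b$ central}.
\end{equation}

\begin{lemma}\label{l.four}
A letter of length $4$ occurs in at most one of the remaining classes.
\end{lemma}

\begin{proof}
Let $a$ be positive with letter $\rho^4\omega^{\pm2}$. Its partner $b$ and its successor are positive, so $|\Im\alpha|\ge0.00188$ and $|\Re(\alpha-\beta)|\le0.015$. If $b$ has length other than $4$, then \eqref{e.W2} gives $|\Im\beta|\le0.00062$. Since $e^{0.00126}\cos0.015>T/2$, formula \eqref{e.pinch} forces $b$ to have length $4$, with $\Im a\Im b<0$. We conclude as in Lemma \ref{l.two}.
\end{proof}

We discard this class too. The letters that remain are $-\rho^3$ and those of length at least $5$.

\subsection{The twisted letters of length $5$ replicate}

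\begin{lemma}\label{l.five}
If $a\in\mathcal B$ is positive with letter in $\{\rho^5\omega,\rho^5\bar\omega\}$, then so is every partner $b$ of $a$.
\end{lemma}

\begin{proof}
Put $e=|W(a')-1|$. Both $b$ and $a'$ are positive, so $e\le0.022$. By \eqref{e.main} and \eqref{e.hlow},
$$h(v)\ge\big(6.464\,(0.497-e)-3.041\big)\delta>0.$$
Hence $\Re v>0$, and the letter of $b$ is neither $-\rho^3$ nor $-\rho^5$. The same applies to $a'$, so in fact $e\le0.002$ and $h(v)\ge0.15\,\delta$. On the other hand, $|g(v)|\le0.13\,\delta$ when $b$ has length at least $6$.
\end{proof}

\subsection{Ruling out the remaining words}

\begin{lemma}\label{l.rest}
Some element of $\mathcal B$ has a twisted letter of length $5$.
\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{p.reduction}, it suffices to show that $\lambda_\infty,\lambda_{-1}\notin J$ for every reduced pair $\langle a,b\rangle$ of the class.

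An element with a twisted letter now has length at least $6$, so its imaginary part is bounded by $0.0002$. Every other $b\in\mathcal B$ satisfies $|\Im b|\le\kappa^2|\Im b'|$. Hence $|\Im b|\le0.0002$ on $\mathcal B$, and $\lambda_\infty<2.001$ by \eqref{e.pinch}.

We turn to $\lambda_{-1}$. Real M\"obius maps preserve the family of discs $\DD[x,y]$ away from their poles, so the enclosures below are checked at real endpoints. A positive element $b$ has $V(b)\in\DD[-0.0076,0.0001]$, whence
$$W(b)\in\DD[0.999,1.023],\qquad b\in\DD[0.118,0.132].$$
By Lemma \ref{l.first} ii), a non-zero central element is $\pm\kappa^{2n}z$ with $n\ge1$ and $z$ positive of length $3$. In particular, its image under $W$ lies in $\DD[1.188,1.269]$.

\smallskip
\emph{Case 1: $a$ is central or negative.} Then $\lambda_{-1}=\frac{\sqrt2|1+ab|}{|1-a/\kappa||1+\kappa b|}<2$.

\smallskip
\emph{Case 2: $a$ is positive of length at least $5$.} Then $b$ is positive. We have $g(u/\rho^2)\in\DD[-6.7\delta,-6.4\delta]$ if $a$ has length $5$, and $|g(u/\rho^2)|\le1.78\,\delta$ otherwise. Likewise, $-g(v)\in\DD[6.4\delta,8.3\delta]$ if $b$ has length $3$, and $|g(v)|\le0.48\,\delta$ otherwise. So $\lambda_{-1}/2-1$ is at most $2.26\,\delta$ or at least $4.6\,\delta$, whereas $J/2-1\subset(2.99\,\delta,3.01\,\delta)$.

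\smallskip
\emph{Case 3: $a=F_{-\rho^3}(x)$.} Then $x$ is not negative and $u/\rho^2=V(\kappa^2x)$. If $b$ is positive, then $\lambda_{-1}<2$ by \eqref{e.g} and \eqref{e.gV}. Otherwise $b=\kappa^2y$ with $y\in\mathcal B$, and
\begin{equation}\label{e.phi}
\lambda_{-1}=\big|2+\sqrt2\kappa^3(\phi(x)-\phi(y))\big|,\qquad\phi(x)=\frac x{1+\kappa^3x}.
\end{equation}
If $y$ were negative, this would exceed $2.009$. Therefore the partners and the successor of a positive element of length $3$ lie in $\DD[-0.132\kappa^4,0.132]$, which $W$ maps into $\DD[0.999,1.235]$. So all positive elements of length $3$ lie in $\DD[0.12126,0.12324]$. It follows that, up to sign, each point of $\phi(\mathcal B)$ lies in one of the discs
$$\DD[0.117,0.134],\quad \DD[0.020774,0.021177],\quad \DD[0.000612,0.0037],\quad \DD[0,0.000107].$$
These correspond to non-central elements and to $n=1$, $n\in\{2,3\}$, $n\ge4$. Thus $\phi(x)-\phi(y)$ lies in $\DD[-0.3,0.020565]$ or in $\DD[0.020667,0.3]$. As $\sqrt2\kappa^3=0.10050506\ldots$, formula \eqref{e.phi} gives $\lambda_{-1}<2.002067$ or $\lambda_{-1}>2.002077$.
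\end{proof}

\subsection{Proof of Theorem \ref{t.LU}}

Outside the classes of Lemmas \ref{l.two} and \ref{l.four}, Lemma \ref{l.rest} provides a reduced pair $\langle a,b\rangle$ with $a$ positive of letter $\rho^5\omega^{\pm1}$. By Lemma \ref{l.five}, the element $b$ and all iterated successors of $a$ and $b$ are of the same kind. So the pair comes from a unique word in these two letters. A quadratic class contains only finitely many reduced pairs, because the corresponding primitive forms have bounded coefficients. Hence the word has finitely many shifts, that is, it is periodic. \qed

\section{Going for a one-sided replication}\label{s.going}

For $\sigma\in\{+1,-1\}^{\mathbb{Z}}$, let $m(\sigma)$ be the Markov value of the word $s_n=\rho^5\omega^{\sigma_n}$, and put
$$f(\sigma)=\lambda_\infty[u_0,v_0],\qquad\eps=3\delta.$$
Then $\lambda_0[u_0,v_0]=f(-\sigma)$, and $f$ is invariant under the reversal $\sigma_n\mapsto\sigma_{1-n}$. The entries of $\sigma$ at \emph{depth} $j\ge1$ are $\sigma_j$ on the right and $\sigma_{1-j}$ on the left. A \emph{translate} of $\sigma$ is a shift of $\sigma$ or of $-\sigma$.

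\begin{lemma}\label{l.size}
For every $\sigma$, one has $\lambda_{\pm1}[u_0,v_0]\le2+6\delta+12\delta^2$. If $\sigma_{-1}\sigma_0\sigma_1\sigma_2={-}{+}{+}{-}$, then $f(\sigma)=2+6\delta+15\delta^2+O^*(\delta^2)\in J$.
\end{lemma}

\begin{proof}
With $e_n=\omega^{\sigma_n}$, we have $u_0=\delta e_0-3\delta^2e_0e_{-1}+O^*(13\delta^3)$, and similarly for $v_0$. Here $\Re e_n=\frac12$, $\Re e_n^2=-\frac12$ and $\Re(e_ne_{n+1})\in\{-\frac12,1\}$. So $\Delta=g(u_0/\rho^2)-g(v_0)$ satisfies $|\Im\Delta|\le6.03\,\delta$ and
$$0<\Re\Delta\le3\delta+\Big(\frac{3\sqrt3}{2\rho}+3\sqrt3\rho-24\Big)\delta^2+800\,\delta^3\le3\delta-12.5\,\delta^2.$$
The first claim follows from \eqref{e.g}. In the second situation, $\psi(u_0)$ and $\psi(v_0)$ are both $-i\sqrt3\,(\omega\delta+(2\omega-3)\delta^2)+O^*(60\delta^3)$, and we use \eqref{e.psi}.
\end{proof}

By Proposition \ref{p.Perron}, $m(\sigma)$ is therefore the supremum of $f$ over the translates of $\sigma$, as soon as one of these two numbers exceeds $2+6\delta+12\delta^2$.

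\begin{lemma}\label{l.compare}
Suppose that $\sigma$ and $\tilde\sigma$ agree on both sides at all depths less than $j$, where $j\le27$. Then
$$f(\tilde\sigma)-f(\sigma)=\eps^j\big(d^++d^-+O^*(0.1)\big).$$
Here $d^+=0$ if $\tilde\sigma_j=\sigma_j$, and otherwise
$$d^+=2\tilde\sigma_j\cos\tfrac{2\pi}3(\sigma_1+\dots+\sigma_{j-1}).$$
The number $d^-$ is defined in the same way from the left side.
\end{lemma}

\begin{proof}
For $s=\rho^5\omega^{\pm1}$,
\begin{equation}\label{e.diff}
G_s(x)-G_s(y)=\eps\,\omega^{\mp2}\,\frac{x-y}{(1-x)(1-y)}.
\end{equation}
Moreover, $\tilde v_{j-1}-v_{j-1}=i\sqrt3\,\delta\big(\frac12(\tilde\sigma_j-\sigma_j)+O^*(3.5\delta)\big)$. Applying \eqref{e.diff} $j-1$ times, and then $\psi$, we get
\begin{equation}\label{e.psidiff}
\psi(\tilde v_0)-\psi(v_0)=\eps^j\omega^{-2(\sigma_1+\dots+\sigma_{j-1})}\big(\tfrac12(\tilde\sigma_j-\sigma_j)+O^*(62\delta)\big).
\end{equation}
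The same holds on the left. For $Z=1+\psi(u_0)+\psi(v_0)$, we have $|\tilde Z|-|Z|=\Re\big((\tilde Z-Z)(1+O^*(4\delta))\big)$. The total error is at most $4\cdot67\delta<0.1$.
\end{proof}

\begin{lemma}\label{l.dim}
Fix $n_0\ge0$ and the entries $\sigma_n$, $n\le n_0$. Let $(\sigma_n)_{n>n_0}$ run over all concatenations of the blocks $A={+}{-}$ and $B={+}{+}{+}{-}$. Then the values $f(\sigma)$ form a set of positive dimension.
\end{lemma}

\begin{proof}
For a finite concatenation $P$ ending at position $n$, put $D_P=(G_{s_1}\cdots G_{s_n})'(0)$. By bounded distortion, the previous computation gives, for any continuations,
$$f(\dots PB\dots)-f(\dots PA\dots)=2\eps^2\big(\Re(\omega^{-2}D_P)+O^*(0.02|D_P|)\big).$$
Since $D_{PB}=\eps^4\omega^{-4}D_P(1+O^*(0.01))$, at least one $P'\in\{P,PB\}$ satisfies $|\Re(\omega^{-2}D_{P'})|\ge0.4|D_{P'}|$. Declare $P'A$ and $P'B$ to be the children of $P$. Two branches of this binary tree that separate at generation $k$ give values at distance at least $C\eps^{9k}$, with $C>0$ independent of $k$. So the dimension is at least $\log2/(9|\log\eps|)$.
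\end{proof}

\section{Replication mechanism}\label{s.rep}

Define $\sigma^*$ by
$$\sigma^*_1\dots\sigma^*_9={+}{-}{+}{+}{+}{+}{-}{+}{-},\qquad\sigma^*_{n+9}=-\sigma^*_n.$$
Let $\sigma^1$ agree with $\sigma^*$ at all positions $n\le17$ and continue with ${-}{+}AAA\dots$. Put $t_*=f(\sigma^*)$ and $t_1=f(\sigma^1)$.

A first deviation from $\sigma^*$ at depth $j$ contributes the following numbers in Lemma \ref{l.compare}:
$$\begin{array}{c|rrrrrrrrr}
j&1&2&3&4&5&6&7&8&9\\\hline
d^+_j&-2&-1&-2&1&1&-2&-1&-2&-1\\
d^-_j&-2&-1&-2&-1&2&-1&-1&-2&-1
\end{array}$$
Since $\sigma_1^*+\dots+\sigma_9^*=3$, we have $d^\pm_{j+9}=-d^\pm_j$. In particular, $t_1=t_*+\eps^{18}(1+O^*(0.1))$. By Lemma \ref{l.size}, the interval
$$I=(t_*,\,t_1+\eps^{23})$$
is contained in $J$.

\subsection{Leaving $\sigma^*$ costs more on the left}

Fix a one-sided sequence $y$ of signs. Let $\sigma^R$ be obtained from $\sigma^*$ by changing the right entry at depth $18$ from $+$ to $-$ and continuing with $y$. Let $\sigma^L$ be obtained by doing the same on the left, with $y$ read outwards.

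\begin{lemma}\label{l.exit}
One has $f(\sigma^R)\ge t_1-5\eps^{27}$ and $f(\sigma^L)\ge f(\sigma^R)+\eps^{22}$.
\end{lemma}

\begin{proof}
A first deviation from $\sigma^1$ on the right at a depth $j\ge19$ has $d^+>0$. So the first inequality follows from Lemma \ref{l.compare}.

For the second, we use the coordinate $\frac12+\psi(v)$, in which $\iota$ is the change of sign. Let $X$ and $Y$ be the coordinates of the points $u_0$ and $v_0$ of $\sigma^*$, so that $t_*=2|X+Y|$. They are the attracting fixed points of
$$\Phi_L=G_{s_{18}}\cdots G_{s_1}\qquad\text{and}\qquad\Phi_R=G_{s_1}\cdots G_{s_{18}}.$$
As $\iota G_s\iota=G_s^{-1}$, these maps have repelling fixed points $-Y$ and $-X$, and the same multiplier $\chi$. By \eqref{e.diff}, $\chi=\eps^{18}(1+O^*(0.02))$.

The modified coordinate of $\sigma^R$ is $\Phi_R(Z)$ and that of $\sigma^L$ is $\Phi_L(Z)$, for the same $Z$. Namely, $Z$ is the coordinate of $x=G_s^{-1}G_{\bar s}(v)$, where $s=\rho^5\omega$ and $v$ is the point coded by $y$. Linearising $\Phi_R$ and $\Phi_L$, we obtain
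$$\frac{t_*}{f(\sigma^R)}=\Big|1-\chi+\chi\frac{X+Y}{Z+X}\Big|,\qquad\frac{t_*}{f(\sigma^L)}=\Big|1-\chi+\chi\frac{X+Y}{Z+Y}\Big|.$$
Now $w=1/\iota(x)=\bar\omega^2+O^*(3.01\delta)$, so
$$Z+\frac12=\frac3{3+i\sqrt3(1-w)}=\bar\omega+O^*(2\delta).$$
Also $X,Y=\frac12+O^*(2\delta)$. The two halves of $\sigma^*$ first differ at depth $4$, so \eqref{e.psidiff} gives $Y-X=\eps^4\bar\omega^2(1+O^*(0.03))$. The two numbers inside the moduli are thus $1+O^*(3\eps^{18})$, and their difference is
$$\frac{\chi\,(X+Y)(Y-X)}{(Z+X)(Z+Y)}=\eps^{22}(1+O^*(0.1)).$$
Since $t_*>2$, the claim follows.
\end{proof}

\subsection{Replication to the left}

\begin{lemma}[Replication Lemma]\label{l.rep}
No periodic $\sigma$ has $m(\sigma)\in I$.
\end{lemma}

\begin{proof}
Otherwise, passing to a translate, we may assume that $m(\sigma)=f(\sigma)\in I$.

Let $j$ be the first depth at which $\sigma$ deviates from $\sigma^*$. If $j\le17$, then Lemma \ref{l.compare} forces $d^++d^-=0$. By the table, both sides deviate and $j\in\{4,13\}$. If $j=4$, we replace $\sigma$ by its reversal, which agrees with $\sigma^*$ up to depth $4$. If $j=13$, then the translate $(-\sigma_{n+9})_n$ first deviates at depth $4$, on the right only. As $d_4^+=1$, this gives $m(\sigma)\ge t_*+0.9\eps^4$, which is impossible. So we may assume $j\ge18$.

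Since $\sigma$ is periodic and $\sigma\neq\sigma^*$, it deviates from $\sigma^*$ on both sides, first at depths $j^+,j^-\ge18$. These depths are multiples of $9$. Indeed, suppose for instance that $j^+=9n+r$ with $1\le r\le8$. Then there are two translates of $\sigma$ that first deviate at depths $r$ and $r+9$, on the right only. One of $d^+_r$, $d^+_{r+9}$ is positive, so $m(\sigma)\ge t_*+0.9\eps^{17}$, which is again impossible.

Pass to the translate $\tilde\sigma$ with $j^-=18$. If also $j^+=18$, then $f(\tilde\sigma)\ge t_*+1.9\eps^{18}$. Otherwise $j^+\ge27$, and $\tilde\sigma$ agrees with some $\sigma^L$ up to depth $26$. By Lemmas \ref{l.compare} and \ref{l.exit}, $f(\tilde\sigma)\ge t_1+\eps^{22}-10\eps^{27}$. In both cases $m(\sigma)>\sup I$.
\end{proof}

\section{End of the proof of Theorem \ref{t.main}}\label{s.end}

\subsection{The set $(M\setminus L)\cap J$}

By \eqref{e.Mau}, Theorem \ref{t.LU} and Lemma \ref{l.rep}, the set $L\cap I$ has at most two points. Let $\sigma$ agree with $\sigma^1$ at all positions $n\le27$ and continue with blocks $A$ and $B$. Then $f(\sigma)=t_1+O^*(5\eps^{27})\in I$.

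We claim that $m(\sigma)=f(\sigma)$. A translate that deviates from $\sigma^*$ at a depth at most $3$ has $f<t_*$, by the table. The other translates correspond to the occurrences of $\pm({+}{-}{+}{+}{-}{+})$ in $\sigma$, that is, to the shifts by $9n$ with $n\le1$. For $n=1$, we get $f<t_*$ because $d_9^+=-1$. For $n<0$, we get $f\le t_*+5\eps^{27}$. This proves the claim, and Lemma \ref{l.dim} gives $\dim((M\setminus L)\cap J)>0$.

\subsection{The set $L\cap J$}

Let $K_0$ be the attractor of $G_{\rho^5\omega}$ and $G_{\rho^5\bar\omega}$. By \eqref{e.Mau}, Theorem \ref{t.LU} and Proposition \ref{p.Perron}, all but at most two points of $L\cap J$ lie in the images of $K_0\times K_0$ under the four Lipschitz maps $\lambda_0,\lambda_\infty,\lambda_{\pm1}$. Hence
$$\dim(L\cap J)\le\frac{2\log2}{|\log(3.01\,\delta)|}<0.21.$$

For the lower bound, let $\sigma_n=(-1)^n$ for $n\le0$, followed by $A$ and then by arbitrary blocks $A$ and $B$. Repeat periodically the part of $\sigma$ between an even negative position and the end of a block. The resulting word has one run of exactly two equal signs per period. By Lemma \ref{l.compare} and the table, its Markov value is the value of $f$ at that run. These values converge to $f(\sigma)$ as the period grows on both sides. So $f(\sigma)\in L\cap J$ by \eqref{e.Mau} and Lemma \ref{l.size}, and Lemma \ref{l.dim} gives $\dim(L\cap J)>0$.

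\subsection{The set $L\cap(2,\,2.0016)$}

The maps $G_{-\rho^k}$, $k\in\{5,7,9,11\}$, are increasing contractions of $[-1.002\,\delta,0]$ with disjoint images, and their derivatives are at least $0.749\rho^k$. Since $\sum_k(0.749\rho^k)^{0.13}>1.05$, their attractor $K_1$ has dimension greater than $0.13$.

Consider the words with $s_{-1}=-\rho^7$, $s_0=\rho^6$, $s_1=-\rho^5$, and all other letters among the four above. Their coordinates are real, so $\lambda_0,\lambda_\infty\le2$ at every position by \eqref{e.pinch}. By \eqref{e.g},
$$2+4.3\,\delta<\lambda_{-1}[u_0,v_0]<2+4.5\,\delta<2.0016,$$
and all other values $\lambda_{\pm1}[u_n,v_n]$ are less than $2+3.6\,\delta$. The same estimates hold, in each period, for the words obtained by repeating $s_{-n}\dots s_n$. So Proposition \ref{p.Perron} and \eqref{e.Mau} give $\lambda_{-1}[u_0,v_0]\in L$. By \eqref{e.g}, these values form the sum of two images of $K_1$ under real M\"obius maps.

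We now apply a theorem of Hochman and Shmerkin \cite[Theorem 1.4 and Corollary 1.5]{HS}. It concerns the attractors $E_1,E_2$ of two finite systems of increasing $C^{1+\epsilon}$ contractions of intervals, with disjoint images. If a periodic multiplier of the first system and one of the second are multiplicatively independent, then
$$\dim(E_1+E_2)=\min(1,\dim E_1+\dim E_2).$$
The multipliers $\chi$ of $G_{-\rho^5}$ and $G_{-\rho^7}$ satisfy $\chi+1/\chi=966$ and $13446$. They are units of infinite order in the distinct fields $\mathbb{Q}(\sqrt{482})$ and $\mathbb{Q}(\sqrt{6722})$, so they are multiplicatively independent. Hence
$$\dim(L\cap(2,\,2.0016))\ge2\dim K_1>0.26.$$

By compactness, some accumulation point $t\le2.0016$ of $L$ has $d_{loc}(t)>0.26$. The uncountable set $L\cap J$ contains an accumulation point $t'$ of $L$, and $d_{loc}(t')<0.21$. This proves Theorem \ref{t.main}. \qed

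\begin{thebibliography}{99}

\bibitem{CF} T.~Cusick and M.~Flahive, \emph{The Markoff and Lagrange spectra}, Mathematical Surveys and Monographs 30, Amer. Math. Soc., 1989.

\bibitem{EJM} H.~Erazo, L.~Jeffreys and C.~G.~Moreira, \emph{On the classical Lagrange and Markov spectra: new results on the local dimension and the geometry of the difference set}, preprint, 2024.

\bibitem{ELMMV} H.~Erazo, D.~Lima, C.~Matheus, C.~G.~Moreira and S.~Vieira, \emph{$\inf(M\setminus L)=3$}, arXiv:2411.06933.

\bibitem{EMM} H.~Erazo, C.~Matheus and C.~G.~Moreira, \emph{Boundary of the Lagrange and Markov spectra near Hall's ray}, arXiv:2611.27731.

\bibitem{Fl} M.~Flahive (M.~E.~Gbur), \emph{Accumulation points of the Lagrange and Markov spectra}, Monatsh. Math. 84 (1977), 91--108.

\bibitem{Fo} L.~R.~Ford, \emph{On the closeness of approach of complex rational fractions to a complex irrational number}, Trans. Amer. Math. Soc. 27 (1925), 146--154.

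\bibitem{Fr} G.~A.~Freiman, \emph{Non-coincidence of the spectra of Markov and of Lagrange}, Mat. Zametki 3 (1968), 195--200.

\bibitem{HS} M.~Hochman and P.~Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{KS} D.~H.~Kim and D.~Sim, \emph{The Markoff and Lagrange spectra on the Hecke group $H_4$}, arXiv:2206.05441.

\bibitem{LMMV} D.~Lima, C.~Matheus, C.~G.~Moreira and S.~Vieira, \emph{$M\setminus L$ is not closed}, Int. Math. Res. Not. (2022), 265--311.

\bibitem{MM} C.~Matheus and C.~G.~Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95 (2020), 593--633.

\bibitem{Mau} F.~Maucourant, \emph{Sur les spectres de Lagrange et de Markoff des corps imaginaires quadratiques}, Ergodic Theory Dynam. Systems 23 (2003), 193--205.

\bibitem{Mo} C.~G.~Moreira, \emph{Geometric properties of the Markov and Lagrange spectra}, Ann. of Math. 188 (2018), 145--170.

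\bibitem{PP} J.~Parkkonen and F.~Paulin, \emph{On the closedness of approximation spectra}, J. Th\'eor. Nombres Bordeaux 21 (2009), 703--712.

\bibitem{Pe} O.~Perron, \emph{\"Uber die Approximation einer komplexen Zahl durch Zahlen des K\"orpers $K(i)$}, Math. Ann. 103 (1930), 533--544.

\bibitem{Sc} A.~L.~Schmidt, \emph{Diophantine approximation of complex numbers}, Acta Math. 134 (1975), 1--85.

\end{thebibliography}

\end{document}
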